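\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title{Quasi-periodic microstrata in AdS$_3$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all the secular terms in the perturbation theory of time-dependent microstrata can be resummed. For every mode number and radial level, the backreaction of the two scalar excitations is free of logarithms to all orders, and is governed by two complex amplitudes that remain bounded. At the first non-supersymmetric level the solutions are quasi-periodic with two frequencies, for every mode number and every ratio of the amplitudes. At each higher level the same holds for all but finitely many mode numbers and all but at most one ratio. The fourth-order obstruction found by Houppe is caused by two omitted second-order terms.
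\end{abstract}

\section{Introduction}

Superstrata are smooth, supersymmetric microstate geometries of the D1-D5-P system with known CFT duals (see \cite{Shigemori} for a review). Some of them lie in a consistent truncation of IIB supergravity to a three-dimensional $SO(4)$ gauged supergravity \cite{MWW}. This truncation is simple enough to allow one to give up supersymmetry, and the resulting solutions are known as microstrata \cite{GHW,GGHR,Microstrata}.

The first microstrata were stationary. They involve two complex scalars, $\chi$ and $\lambda$, of charges one and two, whose phases are locked in the same ratio. Regularity then ties the amplitudes together: either $\chi$ vanishes, or the solution lies on the ``special locus'', where $\lambda=-\chi^2/4$ \cite{Microstrata,RW}.

Houppe showed that one can leave the special locus by allowing time dependence \cite{Houppe}. He treated the first non-supersymmetric radial level, to third order for a general mode number $n$ and to tenth order for $n=2$. His series contains secular terms, which grow with time. The third-order ones exponentiate into two frequency shifts, but at fourth order both a direct resummation and the Poincar\'e-Lindstedt method failed. The failure was read as a possible sign of a turbulent instability, of the kind found in \cite{BR}, and the existence of a full resummation was left open. Later work has clarified the structure of the special locus \cite{RW}, but to our knowledge this question has not been answered.

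In this paper we answer it. Label the radial level by $j\geq0$, so that the frequencies of \cite{Houppe} are $\omega=\hat\omega=2j+1$ and the case studied there is $j=1$. We prove the following, as statements about formal series in the amplitudes.
\begin{enumerate}
\item For all $n,j\geq0$ the solution exists to all orders, and is smooth and free of logarithms. Time enters only through two amplitudes, which obey ordinary differential equations and stay bounded. No secular term remains (Theorem~\ref{thm:amp}).
\item For $j=1$ and every $n$, the solution is quasi-periodic with two frequencies, to all orders and for every ratio of the amplitudes. For each $j\geq2$ this holds for all but finitely many $n$ and all but at most one ratio (Theorem~\ref{thm:PL} and Proposition~\ref{prop:det}).
\end{enumerate}

The general techniques are not new. Reducing a field equation to amplitude equations on an invariant manifold is a standard form of the renormalization group method \cite{CGO,EFK}, whose leading order was applied to AdS in \cite{CEV}. One-frequency Poincar\'e-Lindstedt series in AdS were built in \cite{MR}, and two-frequency solutions were found numerically, in a different model, in \cite{CSW}. What has to be shown for microstrata is that no logarithm ever appears, that no third mode is resonantly driven, and that the two frequencies do detune. For the last point at $j=1$ we use the third-order coefficients of \cite{Houppe}.

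In Section~\ref{sec:sugra} we rewrite the supergravity and identify a class of polynomial fields that the equations of motion preserve. In Section~\ref{sec:amp} we derive the amplitude equations, and in Section~\ref{sec:PL} we solve them with two frequencies and explain the barrier at fourth order. Section~\ref{sec:final} contains some comments, and Appendix~\ref{app} treats the detuning at higher levels.

\section{The three-dimensional supergravity}
\label{sec:sugra}

\subsection{The bosonic action}

We start from the action (2.9) of \cite{Microstrata}, with unit AdS radius and signature $(-++)$. As in \cite{Houppe}, we keep the fields that are invariant under rotations of the indices $(3,4)$. The scalars are $\chi=\chi_1+i\chi_2$, also regarded as a real column vector, and
\begin{equation}
m=\mathrm{diag}\,(M,e^{\mu_2},e^{\mu_2})\,,\qquad
M=\begin{pmatrix}e^{\mu_1}+\lambda_1&\lambda_2\\ \lambda_2&e^{\mu_1}-\lambda_1\end{pmatrix},\qquad \lambda=\lambda_1+i\lambda_2\,.
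\end{equation}
Let $J$ be the $2\times2$ matrix of multiplication by $i$, and set $W=2\tilde A^{12}$ and $F=dW$. Then $D\chi=\partial\chi+WJ\chi$ and $DM=\partial M+W[J,M]$. We also define
\begin{equation}
q=\tfrac14|\chi|^2\,,\quad h=\det M\,,\quad \eta=\frac{e^{-2\mu_2}}h\,,\quad Y=-\mathrm{Im}(\bar\chi D\chi)\,,\quad K=W+\tfrac14Y\,.
\end{equation}
A dot will denote the contraction of spacetime indices.

The second gauge field appears only through $B^\mu=2\varepsilon^{\mu\nu\rho}\partial_\nu\tilde A^{34}_\rho$. For a suitable orientation, it contributes $\frac h2B\cdot B+2B\cdot K$ to four times the Lagrangian. Its equation says that the one-form $hB+2K$ is closed, and hence exact. We use the gauge freedom of $W$ to set this form to zero. This standard dualization leaves a Proca theory with a global $U(1)$ symmetry, $\mathcal L=R+\mathcal L_m$, where
\begin{align}
\mathcal L_m&=-\tfrac14\Tr(M^{-1}DM\cdot M^{-1}DM)-\tfrac12(\partial\mu_2)^2-\tfrac12D\chi^T\!\cdot M^{-1}D\chi\nonumber\\
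&\quad-\tfrac14e^{2\mu_2}F_{\mu\nu}F^{\mu\nu}-\tfrac2hK\cdot K-U\,,\\
U&=\eta\left[2(1-q)^2+2|\lambda|^2+\tfrac12\chi^TM\chi-2e^{\mu_2}\Tr M\right].
\end{align}
The matter equations are the vanishing of
\begin{align}
E_\chi&=D\cdot(M^{-1}D\chi)-\partial_\chi U-J\left[\tfrac2hK\cdot D\chi+\chi\,\nabla\cdot(K/h)\right],\\
E_M&=D^2M-DM\cdot M^{-1}DM+D\chi\cdot D\chi^T+\tfrac4h(K\cdot K)M-2M(\partial_MU)M\,,\\
E_2&=\Box\mu_2-\partial_{\mu_2}U-\tfrac12e^{2\mu_2}F_{\mu\nu}F^{\mu\nu}\,,\\
E^W_\nu&=\nabla^\mu(e^{2\mu_2}F_{\mu\nu})+I_\nu-\tfrac4hK_\nu\,.
\end{align}
Here
\begin{equation}
I=-(J\chi)^TM^{-1}D\chi-\tfrac12\Tr\left(M^{-1}[J,M]M^{-1}DM\right)+\tfrac{4q}hK
\end{equation}
is the $U(1)$ Noether current, and
\begin{equation}
\begin{aligned}
\partial_\chi U&=\eta\,[M-2(1-q)]\chi\,,\\
\partial_{\mu_2}U&=\eta\left[2e^{\mu_2}\Tr M-4(1-q)^2-4|\lambda|^2-\chi^TM\chi\right],\\
M(\partial_MU)M&=-UM+\eta\left[2M^3-(\Tr M+2e^{\mu_2})M^2+\tfrac12M\chi\chi^TM\right].
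\end{aligned}
\label{eq:dU}
\end{equation}
On a solution $\nabla\cdot I=0$, so $E^W=0$ implies $\nabla\cdot(K/h)=0$. One then recovers $\tilde A^{34}$ from $B=-2K/h$.

It is useful to trade $\mu_1$ for
\begin{equation}
\Sigma=\mu_2+\tfrac12\log h+q\,.
\end{equation}
We correspondingly replace $E_M$ by its traceless part $E_\lambda$ and by $E_\Sigma=\frac12\Tr(M^{-1}E_M)+E_2+\frac12\chi^TE_\chi$. Using \eqref{eq:dU}, one finds
\begin{equation}
\begin{aligned}
E_\Sigma={}&\Box\Sigma+\tfrac12\nabla\cdot\left(\chi^T(M^{-1}-1)D\chi\right)+\tfrac4hK\cdot W-\tfrac12e^{2\mu_2}F_{\mu\nu}F^{\mu\nu}\\
&+\eta\left[4(1-q)(2-q)+4|\lambda|^2+\chi^TM\chi-4e^{\mu_2}\Tr M\right].
\end{aligned}
\label{eq:ESigma}
\end{equation}

\subsection{A polynomial ansatz}

We write the metric in areal gauge,
\begin{equation}
ds^2=-e^{2\zeta}f\,dt^2+\frac{dr^2}f+r^2(d\sigma+\varpi\,dt)^2\,,\qquad f=1+r^2+\gamma\,,
\end{equation}
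where $\zeta$, $\gamma$ and $\varpi$ depend on $t$ and $r$. They vanish for global AdS$_3$. The compact radial variables are
\begin{equation}
x=\xi^2=\frac{r^2}{1+r^2}\,,\qquad y=1-x\,.
\end{equation}
The indices $0,1,2$ refer to the orthonormal frame along $\partial_t-\varpi\partial_\sigma$, $\partial_r$ and $\partial_\sigma$. With $T_{\mu\nu}=-\partial\mathcal L_m/\partial g^{\mu\nu}+\frac12g_{\mu\nu}\mathcal L_m$ and $\ell=2x^2e^{-\zeta}\partial_x\varpi$, the $00$, $11$ and $02$ Einstein equations are equivalent to
\begin{equation}
\partial_x\gamma=-\frac{T_{00}+1}{y^2}-\frac{\ell^2}{4x^2}\,,\qquad
\partial_x\zeta=\frac{T_{00}+T_{11}}{2y(1+y\gamma)}\,,\qquad
\partial_x\ell=\frac{e^\zeta\,T^t{}_\sigma}{y^2}\,.
\label{eq:Einstein}
\end{equation}

The other three follow from these. Let $\cE_{\mu\nu}=R_{\mu\nu}-\frac12Rg_{\mu\nu}-T_{\mu\nu}$. When the matter equations hold, $\nabla^\mu(\cE_{\mu\nu}X^\nu)=\cE^{\mu\nu}\nabla_\mu X_\nu$ for any vector $X$. For $X=\partial_\sigma$ this says that $re^\zeta\cE^r{}_\sigma$ is independent of $r$. It vanishes at the origin, so $\cE_{12}=0$. For $X=\partial_t-\varpi\partial_\sigma$, the tensor $\nabla_{(\mu}X_{\nu)}$ has only $00$, $11$ and $12$ components, and the same argument gives $\cE_{01}=0$. Finally, $X=\partial_r$ gives $\cE_{22}=0$.

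Fix an integer $n\geq0$, and let $\cP$ be the space of polynomials in $x$. We take the fields to be formal power series, without constant term, in some time-dependent amplitudes. Time derivatives act only on the amplitudes. We call the fields \emph{admissible} if, at each order, $\zeta,\varpi\in y\cP$, $\gamma\in x\cP$, and the matter fields lie in the spaces in the second column below:
\begin{equation}
\begin{array}{c|c||c|c}
\text{field}&\text{space}&\text{equation}&\text{space}\\ \hline
\chi&y^{1/2}\xi^ne^{in\sigma}\cP&E_\chi&y^{3/2}\xi^ne^{in\sigma}\cP\\
\lambda&y\,\xi^{2n}e^{2in\sigma}\cP&E_\lambda&y^2\xi^{2n}e^{2in\sigma}\cP\\
\mu_2&y\cP&E_2&y^2\cP\\
\Sigma&y^2\cP&E_\Sigma&y^3\cP\\
W_t&y\cP&E^W_t&y^2\cP\\
W_\sigma&xy\cP&E^W_\sigma&xy^2\cP\\
W_x&y\cP&E^W_x&y\cP
\end{array}
\label{eq:table}
\end{equation}
Admissible fields are smooth in the Cartesian coordinates $\xi e^{i\sigma}$, they are normalizable, and their boundary metric is $-dt^2+d\sigma^2$.

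\subsection{The absence of logarithms}

The scalars $\chi$, $\lambda$ and $\Sigma$ are dual to operators of dimensions $1$, $2$ and $4$, and $W$ to one of dimension $3$. Generic couplings between such fields would produce logarithms at infinity. The next lemma shows that all the dangerous terms cancel.

\begin{lemma}
\label{lem}
For admissible fields, the expressions $E$ lie at each order in the spaces in the last column of \eqref{eq:table}. The right-hand sides of \eqref{eq:Einstein} lie in $\cP$, $\cP$ and $x\cP$ respectively.
\end{lemma}

\begin{proof}
In the coordinates $(t,x,\sigma)$, the metric, its inverse and $\sqrt{-g}=e^\zeta/(2y^2)$ are at each order polynomials in $x$, $1/x$ and $1/y$. The same is then true of all the quantities in the lemma, once the factors $y^{1/2}\xi^ne^{in\sigma}$ and $e^{2in\sigma}$ are removed from $E_\chi$ and $E_\lambda$. The $E$'s and $T_{\mu\nu}$ are covariant expressions in smooth fields, so they are smooth at the origin. This excludes poles at $x=0$ and gives the stated powers of $\xi$. It remains to find the order of vanishing at $y=0$.

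Write $O_k$ for a quantity whose frame components are $O(y^{k/2})$. Thus $\chi=O_1$, while $M-1$ and $\mu_2$ are $O_2$, and $\Sigma=O_4$. For a scalar $\phi$ equal to $y^{k/2}$ times a function smooth in $y$,
\begin{equation}
D_1\phi=-k\phi+O_{k+2}\,,\qquad D_{0,2}\,\phi=O_{k+1}\,,\qquad D^2\phi=k(k-2)\phi+O_{k+2}\,.
\label{eq:weights}
\end{equation}
In particular $Y_1=O_4$. The vectors $W$, $Y$ and $K$ therefore have tangential components $O_3$ and radial component $O_4$, and $F=O_3$. We take the equations in turn.

\emph{The light scalars.} Since $\partial_\chi U=-\chi+O_3$, we have $E_\chi=(D^2+1)\chi+O_3=O_3$. Since $\partial_{\mu_2}U=4\Sigma+O_4$, we have $E_2=O_4$. In $E_M$ the first two terms are $O_4$, and $D\chi\cdot D\chi^T=\chi\chi^T+O_4$. By \eqref{eq:dU}, the traceless part of $2M(\partial_MU)M$ is that of $\chi\chi^T$ up to $O_4$. Hence $E_\lambda=O_4$.

\emph{The heavy scalar.} In \eqref{eq:ESigma}, the terms $K\cdot W$ and $F^2$ are $O_6$. From $\Tr M=2\sqrt{h+|\lambda|^2}$ we get
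\begin{equation}
4e^{\mu_2}\Tr M=8\left(1-q+\tfrac12q^2+\Sigma\right)+4|\lambda|^2+O_6\,.
\end{equation}
The second line of \eqref{eq:ESigma} is thus $-8\Sigma+\chi^T(M-1)\chi+O_6$. The vector $V=\chi^T(M^{-1}-1)D\chi$ has $V_1=\chi^T(M-1)\chi+O_6$ and $V_{0,2}=O_5$, so $\nabla\cdot V=-2V_1+O_6$. The terms $\chi^T(M-1)\chi$ cancel, and $E_\Sigma=(\Box-8)\Sigma+O_6=O_6$.

\emph{The vector.} Every term in $E^W_1$ is $O_4$. In the tangential directions $I=Y+O_5$, so that $I-4K/h=-4W+O_5$. The leading operator acting on $W_t$ and $W_\sigma$ is then $4(y\partial_y)^2-4$, which annihilates $y$. Hence $E^W_{0,2}=O_5$. In coordinate components these are the powers of $y$ in \eqref{eq:table}.

\emph{The metric.} We have $U=-2-\frac12|\chi|^2+O_4$ and $|D\chi|^2=|\chi|^2+O_4$, so $\mathcal L_m=2+O_4$. It follows that $T_{00}+1$ and $T_{02}$ are $O_4$, and that $T_{00}+T_{11}=O_2$.
\end{proof}

\section{Perturbation theory to all orders}
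\label{sec:amp}

\subsection{The linearized equations}

Fix an integer $j\geq0$ and set $\Omega=n+2j+1$. The excitations of interest are
\begin{equation}
\chi^{(1)}=a\,y^{1/2}\xi^ne^{in\sigma}u(x)\,,\qquad \lambda^{(1)}=b\,y\,\xi^{2n}e^{2in\sigma}\hat u(x)\,,
\label{eq:seed}
\end{equation}
where, at linear order, $a\propto e^{i\Omega t}$ and $b\propto e^{2i\Omega t}$, and
\begin{equation}
u={}_2F_1(-j,n+j+1;n+1;x)\,,\qquad \hat u={}_2F_1(-2j,2n+2j+2;2n+1;x)\,.
\end{equation}
These are the modes of \cite{Houppe} with $\omega=\hat\omega=2j+1$, written in the smooth gauge. Their norms are
\begin{equation}
N_a=\Omega\int_0^1x^nu^2\,dx=\left(\frac{j!}{(n+1)_j}\right)^2,\qquad N_b=2\Omega\int_0^1x^{2n}y\,\hat u^2\,dx\,.
\end{equation}

We assign charges $1$ and $2$ to $a$ and $b$. The linear evolution is then a $U(1)$ rotation: any monomial of charge $c$ in $a,\bar a,b,\bar b$ oscillates as $e^{ic\Omega t}$. At every order, therefore, $\chi$ is driven only at frequency $\Omega$, $\lambda$ only at $2\Omega$, and the neutral fields only at frequency zero. We need the linearized operators at these frequencies alone.

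For $p\in\cP$, one has
\begin{equation}
\begin{aligned}
(\Box+1)\left[y^{1/2}\xi^ne^{i(n\sigma+\Omega t)}p\right]&=4y^{3/2}\xi^ne^{i(n\sigma+\Omega t)}\,\mathsf Lp\,,\\
\Box\left[y\,\xi^{2n}e^{2i(n\sigma+\Omega t)}p\right]&=4y^2\xi^{2n}e^{2i(n\sigma+\Omega t)}\,\hat{\mathsf L}p\,,
\end{aligned}
\end{equation}
with
\begin{equation}
\begin{aligned}
\mathsf L&=xy\,\partial_x^2+(n+1-(n+2)x)\,\partial_x+j(j+n+1)\,,\\
\hat{\mathsf L}&=xy\,\partial_x^2+(2n+1-(2n+3)x)\,\partial_x+2j(2j+2n+2)\,.
\end{aligned}
\end{equation}
These are Jacobi operators. They are diagonalizable on $\cP$, and their kernels are spanned by $u$ and $\hat u$.

In the neutral sector, $E_\Sigma$ linearizes to $(\Box-8)\Sigma$, $E_2$ to $\Box\mu_2-4\Sigma$, and the static part of $E^W_x$ to $-4W_x$. The static operators act on powers of $y$ as follows:
\begin{equation}
\begin{aligned}
\Sigma:&\quad y^k\mapsto4\left[(k-2)(k+1)y^k-k^2y^{k+1}\right],&\quad k\geq2\,,\\
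\mu_2:&\quad y^k\mapsto4\left[k(k-1)y^k-k^2y^{k+1}\right],&k\geq1\,,\\
W_t:&\quad y^k\mapsto4\left[(k^2-1)y^k-k(k+1)y^{k+1}\right],&k\geq1\,,\\
W_\sigma:&\quad y^k\mapsto4\left[(k^2-1)y^k-k^2y^{k+1}\right],&k\geq1\,.
\end{aligned}
\label{eq:static}
\end{equation}
In each line the first coefficient vanishes for the lowest $k$, and the second never vanishes. Each operator is thus a triangular bijection from $y^{k_0}\cP$ to $y^{k_0+1}\cP$, where $k_0$ is the lowest $k$. The last one also acts as $-4$ on the value at $x=0$, so it maps $xy\cP$ onto $xy^2\cP$. The neutral operators are therefore bijections between the spaces paired in \eqref{eq:table}.

\subsection{The amplitude equations}

We now let the amplitudes evolve according to
\begin{equation}
\dot a=i\,(\Omega a+\sA)\,,\qquad \dot b=i\,(2\Omega b+\sB)\,,
\label{eq:amp}
\end{equation}
where $\sA$ and $\sB$ are series in $a,\bar a,b,\bar b$ of charges $1$ and $2$. A superscript $(k)$ denotes the part of degree $k$, which is of order $\epsilon^k$ for amplitudes of size $\epsilon$.

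\begin{theorem}
\label{thm:amp}
For all $n,j\geq0$ there are admissible fields, starting with \eqref{eq:seed}, and series $\sA$, $\sB$ with real coefficients, such that \eqref{eq:amp} implies all the equations of motion to all orders. The series $\sA$ and $\sB$ start at degree three:
\begin{equation}
\sA=(v_1|a|^2+v_2|b|^2)\,a+\dots\,,\qquad \sB=(w_1|a|^2+w_2|b|^2)\,b+\dots\,.
\label{eq:cubic}
\end{equation}
After a near-identity change of the amplitudes, every truncation of \eqref{eq:amp} conserves $N_a|a|^2+2N_b|b|^2$. Truncating at any order $N$ thus gives fields that remain of size $\epsilon$, and that satisfy the equations up to $O(\epsilon^{N+1})$, uniformly for $t\in\mathbb R$.
\end{theorem}

\begin{proof}
We construct $\chi$ with charge $1$, $\lambda$ with charge $2$, and the other fields with charge $0$. Suppose that the matter equations and \eqref{eq:Einstein} hold below degree $k\geq2$, and evaluate their degree-$k$ parts using only the lower-order data. By Lemma~\ref{lem}, these residuals lie in the spaces listed there.

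The right-hand sides of \eqref{eq:Einstein} are at least quadratic in the perturbations, so they are known at degree $k$. We integrate them with $\gamma=\ell=0$ at $x=0$ and $\zeta=\varpi=0$ at $x=1$. Since $\ell\in x^2\cP$, the result is admissible. The degree-$k$ metric does not enter the degree-$k$ matter equations. The neutral matter residuals are then cancelled uniquely by inverting \eqref{eq:static}, starting with $\Sigma$.

For the charged fields, note that $\ddot a=-\Omega^2a-2\Omega\sA+\dots$, and similarly for $b$. Write $\chi^{(k)}=y^{1/2}\xi^ne^{in\sigma}p$ and $\lambda^{(k)}=y\xi^{2n}e^{2in\sigma}\hat p$. The equations become
\begin{equation}
4\,\mathsf Lp+2\Omega\,\sA^{(k)}u=\rho\,,\qquad 4\,\hat{\mathsf L}\hat p+4\Omega\,\sB^{(k)}\hat u=\hat\rho\,,
\end{equation}
where $\rho$ and $\hat\rho$ are known polynomials. Their components along $u$ and $\hat u$ fix $\sA^{(k)}$ and $\sB^{(k)}$. The other components fix $p$ and $\hat p$, up to the kernels. For $k\geq3$ we set the kernel components to zero.

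At $k=2$ the equations are
\begin{equation}
(\Box+1)\chi=\partial\lambda\cdot\partial\bar\chi\,,\qquad \Box\lambda=-\tfrac12\left(\partial\chi\cdot\partial\chi-\chi^2\right),
\end{equation}
and we choose the solution
\begin{equation}
\chi^{(2)}=\tfrac12\lambda^{(1)}\bar\chi^{(1)}\,,\qquad \lambda^{(2)}=-\tfrac14\big(\chi^{(1)}\big)^2\,,\qquad \sA^{(2)}=\sB^{(2)}=0\,,
\label{eq:second}
\end{equation}
which agrees with Section~4.1 of \cite{Houppe}. This completes the induction. The only cubic monomials with the right charges are those in \eqref{eq:cubic}.

With these choices the construction is unique. The theory is invariant under $(t,\sigma)\to-(t,\sigma)$ combined with $(\chi,\lambda,W)\to(\bar\chi,\bar\lambda,-W)$. This symmetry preserves our choices and conjugates the coefficients of $\sA$ and $\sB$, so these are real.

It remains to bound the amplitudes. Since $I_1=O_4$, no charge flows through the boundary, and
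\begin{equation}
Q=\int_0^1\frac{e^\zeta I^t}{y^2}\,dx=N_a|a|^2+2N_b|b|^2+\dots
\end{equation}
is conserved by \eqref{eq:amp}. If $Q^{(k)}$ is the first non-zero correction, Euler's identity shows that it is removed by
\begin{equation}
a\to a-\frac{\partial_{\bar a}Q^{(k)}}{kN_a}\,,\qquad b\to b-\frac{\partial_{\bar b}Q^{(k)}}{2kN_b}\,.
\end{equation}
Iterating makes $Q$ exactly quadratic. Each homogeneous part of \eqref{eq:amp} then conserves it separately. The truncated amplitudes stay on an ellipsoid of size $\epsilon$. The truncated fields and their residuals depend on time only through these amplitudes, which gives the uniform bounds.
\end{proof}

The remaining gauge field has no secular terms either. In the gauge $\tilde A^{34}_x=0$, its components are radial integrals of $e^\zeta K^t/(hy^2)$ and $e^\zeta K^\sigma/(hy^2)$, which are polynomials.

Expanding a solution of \eqref{eq:amp} in $\epsilon$ at fixed $t$ gives a series that is polynomial in both $t$ and $\xi$. This is the structure that was observed to tenth order in \cite{Houppe}, and all the secular terms come from this re-expansion.

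\section{The Poincar\'e-Lindstedt method}
\label{sec:PL}

\subsection{The detuning}

According to \eqref{eq:cubic}, the phase of the neutral scalar $\lambda\bar\chi^2$ advances at the leading rate
\begin{equation}
\Delta=\Delta_1|a|^2+\Delta_2|b|^2\,,\qquad \Delta_i=w_i-2v_i\,.
\end{equation}

\begin{proposition}
\label{prop:det}
For $j=1$, both $\Delta_1$ and $\Delta_2$ are positive for every $n\geq0$. For each $j\geq1$, $\Delta_1\neq0$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
The second statement is proved in Appendix~\ref{app}. For the first, we use the third-order coefficients in equation (4.7) of \cite{Houppe}. The gauge used there differs from ours, at second order, by a static change of the radial coordinate and by a phase rotation. This can shift $v_i$ and $w_i$ in the ratio $1:2$, but it leaves the secular term in $\lambda\bar\chi^2$, and hence $\Delta$, unchanged. With $z=n(n+3)$ and $c_n=(n+1)^2(2n+1)^2(2n+3)^2$, those coefficients read
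\begin{equation}
\begin{aligned}
-2(n+1)^2v_1&=\frac92-\frac{6(3z+4)}{(2n+3)(4z+5)}\,,&\quad
-\frac{c_nv_2}3&=9n+\frac{847z^2+3154z+2832}{(9z+14)(9z+20)}\,,\\
-(n+1)^2w_1&=\frac92-\frac{4(2n+3)(23z+38)}{(9z+14)(9z+20)}\,,&
-\frac{c_nw_2}6&=9n+\frac{2536z^2+9722z+9135}{(16z+27)(16z+35)}\,.
\end{aligned}
\label{eq:vw}
\end{equation}
Subtracting gives
\begin{equation}
\begin{aligned}
\Delta_1&=\frac{2(z+2)(7z^2+52z+30)}{(n+1)^2(2n+3)(4z+5)(9z+14)(9z+20)}\,,\\
\Delta_2&=\frac{12(z+2)(5708z^3+30659z^2+53296z+29610)}{c_n(9z+14)(9z+20)(16z+27)(16z+35)}\,,
\end{aligned}
\end{equation}
and both are positive.
\end{proof}

\subsection{Two frequencies suffice}

Take real $\alpha$ and $\beta$ of order $\epsilon$, and define
\begin{equation}
\fa=\alpha e^{iT_1}\,,\qquad \fb=\beta e^{iT_2}\,,\qquad T_1=\Omega_at\,,\qquad T_2=\Omega_bt\,,\qquad \theta=T_2-2T_1\,.
\end{equation}
From now on $\Delta$ stands for $\Delta_1\alpha^2+\Delta_2\beta^2$.

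\begin{theorem}
\label{thm:PL}
Wherever $\Delta\neq0$, the equations \eqref{eq:amp} have a formal solution
\begin{equation}
a=\fa+\sum_{k\geq2}a_k\,,\quad b=\fb+\sum_{k\geq2}b_k\,,\quad
\Omega_a=\Omega+\sum_{k\geq2}\Omega_a^{(k)}\,,\quad \Omega_b=2\Omega+\sum_{k\geq2}\Omega_b^{(k)}\,.
\end{equation}
Each term is a real polynomial in $\fa,\bar\fa,\fb,\bar\fb$ and $1/\Delta$, homogeneous of degree $k$. The terms $a_k$ and $b_k$ have charges $1$ and $2$, and the frequencies depend only on $\alpha^2$ and $\beta^2$. Consequently, at every order, $e^{-iT_1}\chi$, $e^{-2iT_1}\lambda$ and all the neutral fields are admissible and depend on time only through finitely many harmonics of $\theta$.
\end{theorem}

\begin{proof}
A monomial of charge $c$ is proportional to $e^{i(cT_1+m\theta)}$, where $m$ is the number of $\fb$'s minus the number of $\bar\fb$'s. Let $\cN$ multiply this monomial by $m$, and let $\vartheta=\Omega_b-2\Omega_a$. Then \eqref{eq:amp} becomes
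\begin{equation}
(\Omega_a-\Omega)\,a+\vartheta\,\cN a=\sA\,,\qquad (\Omega_b-2\Omega)\,b+\vartheta\,(\cN-1)\,b=\sB\,.
\end{equation}
At degree three this gives $\Omega_a^{(2)}=v_1\alpha^2+v_2\beta^2$ and $\Omega_b^{(2)}=w_1\alpha^2+w_2\beta^2$, so that $\vartheta=\Delta+\dots$.

We normalize $\alpha$ and $\beta$ by requiring that $a_k$ has no $m=0$ part and that $b_k$ has no $m=1$ part. The terms $a_k$ and $b_k$ first appear at degree $k+2$:
\begin{equation}
\begin{aligned}
\Delta\,\cN a_k+\Omega_a^{(k+1)}\fa-(v_1X+v_2\hat X)\,\fa&=\rho_a\,,\\
\Delta\,(\cN-1)\,b_k+\Omega_b^{(k+1)}\fb-(w_1X+w_2\hat X)\,\fb&=\rho_b\,.
\end{aligned}
\label{eq:homol}
\end{equation}
Here $X=\bar\fa a_k+\text{c.c.}$ and $\hat X=\bar\fb b_k+\text{c.c.}$, while $\rho_a$ and $\rho_b$ involve only terms already found.

By its charge, the $m=0$ part of $\rho_a$ is $\fa$ times a real function of $\alpha^2$ and $\beta^2$. This function is $\Omega_a^{(k+1)}$. In the same way, the $m=1$ part of $\rho_b$ gives $\Omega_b^{(k+1)}$. Now multiply \eqref{eq:homol} by $\bar\fa$ and $\bar\fb$ respectively, and subtract the complex conjugates:
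\begin{equation}
\Delta\,\cN X=\bar\fa\rho_a-\text{c.c.}\,,\qquad \Delta\,\cN\hat X=\bar\fb\rho_b-\text{c.c.}
\label{eq:X}
\end{equation}
The right-hand sides have no $m=0$ part, because all the coefficients are real. These equations therefore determine real $X$ and $\hat X$ with no $m=0$ part. Inserting them in \eqref{eq:homol} determines $a_k$ and $b_k$. Repeating the subtraction shows that $\bar\fa a_k+\text{c.c.}$ and $\bar\fb b_k+\text{c.c.}$ satisfy \eqref{eq:X}, so they do equal $X$ and $\hat X$.

The only divisions are by non-zero integer multiples of $\Delta$, so the induction closes. Substituting $a$ and $b$ in the fields of Theorem~\ref{thm:amp} gives the last statement.
\end{proof}

The frequencies have only even orders, since they are functions of $\alpha^2$ and $\beta^2$. For $\alpha\beta\neq0$ the solution is time dependent in every gauge, because $\lambda\bar\chi^2\propto e^{i\theta}$ at leading order. The metric is periodic, with period $2\pi/|\vartheta|\sim\epsilon^{-2}$.

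For $j=1$, Proposition~\ref{prop:det} shows that the series is defined for all $(\alpha,\beta)\neq(0,0)$. On the axes $\beta=0$ and $\alpha=0$ only one of $\fa$ and $\fb$ survives, and the solution is stationary and phase-locked. The two-frequency family thus joins two stationary families smoothly at every order. For general $j$, if $\Delta_1\neq0$, at most one value of $|\beta/\alpha|$ is excluded.

\subsection{Order 4 revisited}

We can now identify the barrier of \cite{Houppe}, where $n=2$ and $j=1$. In this case
\begin{equation}
\frac{N_b}{N_a}=\frac3{175}\,,\qquad \Delta=\frac{\Lambda}{402026625}\,,\qquad \Lambda\equiv371875\,\alpha^2+117522\,\beta^2\,.
\end{equation}
The most general quartic terms are
\begin{equation}
\sA^{(4)}=(g_1|a|^2+g_2|b|^2)\,\bar ab+g_3\,a^3\bar b\,,\qquad
\sB^{(4)}=(g_4|a|^2+g_5|b|^2)\,a^2+g_6\,\bar a^2b^2\,.
\end{equation}
Expanding at fixed $t$, with $a(0)=\alpha$ and $b(0)=\beta$, gives the fourth-order secular terms
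\begin{equation}
\begin{aligned}
\chi:&\quad it\left[(g_1+g_3)\alpha^2\beta+g_2\beta^3\right]\chi^{(1)}+it\big(\Omega_b^{(2)}-\Omega_a^{(2)}\big)\chi^{(2)}\,,\\
\lambda:&\quad it\left[g_4\alpha^4/\beta+(g_5+g_6)\alpha^2\beta\right]\lambda^{(1)}+2it\,\Omega_a^{(2)}\lambda^{(2)}\,.
\end{aligned}
\end{equation}
The last terms are the ones that resisted resummation in \cite{Houppe}. Their prefactors simply reflect $\chi^{(2)}\propto\bar ab$ and $\lambda^{(2)}\propto a^2$.

Equations (4.15) and (4.18) of \cite{Houppe} give the two brackets as $\frac{11}{95256}\alpha^2\beta-\frac{7454}{4690310625}\beta^3$ and $\frac{266009}{2894591700}\alpha^2\beta$. A change of gauge adds multiples of $\alpha^2\beta$ to them in the ratio $1:2$. The invariant content is
\begin{equation}
g_2=2g\,,\qquad g_4=0\,,\qquad g_5+g_6-2(g_1+g_3)=175\,g\,,\qquad g\equiv-\frac{3727}{4690310625}\,.
\end{equation}

Charge conservation supplies two more relations. Up to cubic order,
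\begin{equation}
I=-\mathrm{Im}(\bar\chi\partial\chi)-2\,\mathrm{Im}(\bar\lambda\partial\lambda)+\mathrm{Im}(\lambda\bar\chi\partial\bar\chi)\,.
\end{equation}
With \eqref{eq:second}, the three terms contribute $-1$, $2$ and $-1$ times $\Omega\,\mathrm{Re}(\lambda\bar\chi^2)$ to the cubic part of $I_t$. Hence $Q^{(3)}=0$, and $\dot Q=0$ at degree five requires
\begin{equation}
N_a(g_1-g_3)=2N_bg_4\,,\qquad N_ag_2=2N_b(g_5-g_6)\,.
\end{equation}
So $g_1=g_3$ and $g_5-g_6=g_6-2g_3=175g/3$.

The second-order amplitudes have the form
\begin{equation}
a_2=\fa\,(p_+e^{i\theta}+p_-e^{-i\theta})\,,\qquad b_2=\fb\,(\hat p_+e^{i\theta}+\hat p_-e^{-i\theta})\,.
\end{equation}
Solving \eqref{eq:homol} at $k=2$, we find
\begin{equation}
\begin{gathered}
p_++p_-=-\frac{22362\,\beta^3}{35\,\Lambda}\,,\qquad \hat p_++\hat p_-=\frac{18635\,\alpha^2\beta}{\Lambda}\,,\\
\hat p_++2p_-=-\frac{39599375\,\alpha^2\beta\,(175\alpha^2+6\beta^2)}{\Lambda^2}\,.
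\end{gathered}
\label{eq:side}
\end{equation}
These are the three combinations that are invariant under a gauge rotation by an angle proportional to $\sin\theta$.

The calculation of \cite{Houppe} includes $p_+$ and $\hat p_-$, through two integration constants $c_1$ and $c_2$. It omits $p_-$ and $\hat p_+$, which multiply $e^{i(3T_1-T_2)}$ in $\chi$ and $e^{2i(T_2-T_1)}$ in $\lambda$. The last equation in \eqref{eq:side} shows that, when $\alpha\beta\neq0$, these two terms cannot both vanish in any gauge. They are first sourced at order $\epsilon^4$, but they are off resonance only by $\Delta\sim\epsilon^2$, so they must already be present at order $\epsilon^2$.

There is an independent check. Section~5.3 of \cite{Houppe} obtains, with $p_-=0$ and $c_1=10\,\alpha p_+$, the regularity condition
\begin{equation}
134008875\,\alpha\beta\,c_3+7\Lambda\,c_1=-81189\,\alpha\beta^3\,,
\end{equation}
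where $c_3$ is the constant term in $\mu_1-\mu_2$. Requiring that this field vanish at infinity gives $c_3=-\beta^2/3675$. Then $7\Lambda c_1=-44724\,\alpha\beta^3$, which is exactly the first equation in \eqref{eq:side}.

\section{Final comments}
\label{sec:final}

We have shown that microstrata away from the special locus exist to all orders in perturbation theory, with no logarithms and no secular growth. The two excitations have the same ratio of frequency to charge, so they drive no other mode resonantly. Their detuning then suppresses the exchange of energy between them. The secular terms of \cite{Houppe} therefore do not signal a cascade: they come from expanding quasi-periodic functions at fixed time.

Our results are statements about formal series, and we have not proved convergence. Harmonics of $\theta$ with $m\sim\epsilon^{-2}$ could resonate with other normal modes, and no finite order would detect this. We have also not studied perturbations that excite other radial or angular modes from the start, so stability against those remains open.

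The frequencies $\Omega_a$ and $\Omega_b$ are defined here with respect to boundary time, in a gauge where $W$ vanishes at infinity. It would be interesting to compare them with the energies of the dual multi-particle states, extending the analysis of \cite{Microstrata} away from the special locus.

\appendix

\section{The detuning at higher levels}
\label{app}

We derive integral formulas for $v_1$ and $w_1$ at any level, and use them to prove the second part of Proposition~\ref{prop:det}.

\paragraph{The equations at third order.}
At order $|a|^2$, the sources of $\Sigma$, $\mu_2$ and $W$ vanish identically. We therefore write $M=1-C+\mathcal Z$ with $C=\frac12\chi\chi^T$, as on the special locus \cite{Microstrata}. The matrix $\mathcal Z$ has no terms quadratic in $a,\bar a$, and its traceless part is $Z=\lambda+\chi^2/4$.

At order $a|a|^2$ we can set $\mathcal Z=0$. Then $M\partial_\chi U=-\chi$, and $ME_\chi=0$ reads
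\begin{equation}
(\Box+1)\chi+\partial q\cdot\partial\chi+\tfrac12|\partial\chi|^2\chi-\tfrac i2Y\cdot\partial\chi=0\,.
\label{eq:probechi}
\end{equation}
At order $b|a|^2$ we use the traceless part of $E_M+\frac12\left[\chi(ME_\chi)^T+(ME_\chi)\chi^T\right]$. The terms from the potential cancel, by \eqref{eq:dU}. What remains is
\begin{equation}
\Box\mathcal Z+\partial\mathcal Z\cdot\partial C+\partial C\cdot\partial\mathcal Z-\tfrac12\left(\chi\,\partial\chi^T\!\cdot\partial\mathcal Z+\partial\mathcal Z\cdot\partial\chi\,\chi^T\right),
\end{equation}
whose traceless part gives
\begin{equation}
\Box Z+\partial q\cdot\partial Z-\tfrac i2Y\cdot\partial Z=0\,.
\label{eq:probeZ}
\end{equation}
In both equations $\Box$ includes the metric at order $|a|^2$.

\paragraph{The frequency shifts.}
Let a prime denote $\partial/\partial s$ with $s=\log x$, and set $\kappa=(\Omega^2x-n^2)/(4y)$. The linear profiles $\phi=y^{1/2}\xi^nu$ and $\hat\phi=y\xi^{2n}\hat u$ obey
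\begin{equation}
\phi''+\left(\kappa+\frac x{4y^2}\right)\phi=0\,,\qquad \hat\phi''+4\kappa\hat\phi=0\,.
\label{eq:radial}
\end{equation}
Define $P=\phi^2$, $\hat P=\hat\phi^2$, $\Pi=\int_0^xP\,dx/y$ and $H=\zeta+y\gamma$. Dropping the overall factor $|a|^2$, equations \eqref{eq:Einstein} give
\begin{equation}
\gamma=-\tfrac12(\Omega^2\Pi+P')\,,\qquad H'=-x\gamma+\Big(\frac xy-n^2\Big)\frac P4\,,\qquad \varpi'=-\frac{\Omega n\,\Pi}{4x}\,,
\label{eq:metric2}
\end{equation}
with $H=\varpi=0$ at $x=1$. Let $\mathcal V=(x/y)(\Omega^2H+\Omega n\varpi)$. For a profile $\hat\phi$ oscillating at frequency $2\Omega+w_1$, equation \eqref{eq:probeZ} becomes
\begin{equation}
\hat\phi''+4\kappa\hat\phi+\Big(H+\frac P4\Big)'\hat\phi'+\Big(\frac{\Omega x}y\,w_1-2\mathcal V+n^2\gamma+\kappa P\Big)\hat\phi=0\,.
\end{equation}
We multiply by twice the linear profile and integrate over $s$. Treating \eqref{eq:probechi} in the same way, with $\frac12|\partial\chi|^2=\Box q+2q$, we obtain
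\begin{align}
-N_bw_1&=\int_{-\infty}^0\hat P\,\mathcal W\,ds\,,\qquad \mathcal W\equiv2\kappa P+2n^2\gamma-\Big(H+\frac P4\Big)''-4\mathcal V\,,\label{eq:w1}\\
-N_av_1&=\int_{-\infty}^0P\left[\Big(\kappa+\frac x{4y^2}\Big)P+\Big(n^2-\frac xy\Big)\frac\gamma2-\Big(H-\frac P4\Big)''-\mathcal V\right]ds\,.\label{eq:v1}
\end{align}
For $n=0$ and $j=1$, one has $\gamma=y^2-1$ and $H=y^2/2-5y/4$. The integrals then give $v_1=-29/20$ and $w_1=-201/70$, in agreement with \eqref{eq:vw}.

\paragraph{A pole in $n$.}
Fix $j$ and take $n\geq1$. Both integrands are finite sums of terms $x^{kn+l}$ with integer $l\geq0$, and such a term integrates to $1/(kn+l)$. The coefficients are rational in $n$, with poles only where $2n\in\mathbb Z$. In \eqref{eq:v1} one has $k=1,2$, and in \eqref{eq:w1} one has $k=2,3$.

Thus $N_b\Delta_1$ is a rational function of $n$, and $N_bv_1$ is regular at $n=-2/3$. A pole of $N_b\Delta_1$ at that point can only come from the term $x^{3n+2}$ in $\hat P\mathcal W$. The integration constants in $H$ and $\varpi$ do not contribute to this term.

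Set $n=-2/3$ and $\tau=\Omega^2-n^2$. Solving \eqref{eq:radial} and \eqref{eq:metric2} in series gives the following coefficients of $x^{n+l}$, or of $x^{2n+l}$ in the case of $\hat P$:
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&l=0&l=1&l=2\\ \hline
P&1&-\frac32(\tau+1)&\frac3{64}(15\tau^2+26\tau+7)\\
\hat P&1&6\tau&\frac32\tau(3\tau-1)\\
\gamma&\frac13&-\frac5{12}(3\tau+1)&\frac1{96}(9\tau^2-36\tau-13)\\
H'&-\frac19&\frac1{12}(2\tau+1)&-\frac1{192}(15\tau^2-142\tau-49)\\
\mathcal V/\Omega^2&0&\frac23&\frac1{24}(21\tau+25)\\
\mathcal W&-\frac19&-\frac1{24}(71\tau+29)&-\frac1{96}(435\tau^2+778\tau+243)
\end{array}
\end{equation}
The coefficient of $x^{3n+2}$ in $\hat P\mathcal W$ is therefore $-\frac{81}{32}(3\tau+1)^2$. Since $3\tau+1=4j(3j+1)$,
\begin{equation}
N_b\Delta_1=\frac{81\,j^2(3j+1)^2}{2\,(3n+2)}+\text{regular}\qquad\text{near }n=-\tfrac23\,.
\end{equation}
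The pole is absent at the supersymmetric level $j=0$. At $j=1$ it is $648/(3n+2)$, as one also finds from \eqref{eq:vw} with $N_b=3/[(n+1)^2(2n+1)^2(2n+3)]$. For every $j\geq1$ the pole is present. Hence $N_b\Delta_1$ is a non-zero rational function of $n$, and it has only finitely many zeros. \qed

\end{document}
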